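\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\renewcommand\aa{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\cc{{\mathbf c}}
\newcommand\ee{{\mathbf e}}
\newcommand\uu{{\mathbf u}}
\newcommand\vv{{\mathbf v}}
\newcommand\yy{{\mathbf y}}
\DeclareMathOperator\lcm{lcm}

\begin{document}

\title{On factorization invariants and Dickson's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
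A theorem of O'Neill states that, over any finitely generated reduced cancellative commutative semigroup, the delta set and the catenary degree are eventually quasiconstant, the omega-primality invariant is eventually quasilinear, and all three are determined by Hilbert functions of graded modules. We give a short proof whose only outside ingredient is Dickson's lemma. The delta set and the catenary degree are handled together by one chain of monomial ideals, and omega-primality is read off from the complement of a single monomial ideal. We also recover the known periods for numerical semigroups, and show that omega-primality is itself the Hilbert function of one finitely generated module.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

An element of a cancellative commutative semigroup $\Gamma$ can usually be written as a sum of irreducibles in many ways, and \emph{factorization invariants} summarize how these expressions differ \cite{nonuniq}. This paper concerns three of them. The delta set $\Delta(\alpha)$ lists the gaps between the lengths of the factorizations of $\alpha$, the catenary degree $\mathsf c(\alpha)$ is the step size needed to travel among those factorizations, and $\omega(\alpha)$ quantifies the failure of $\alpha$ to be prime.

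The behavior of these invariants on large elements was first determined for numerical semigroups, where $\Delta$ and $\mathsf c$ are eventually periodic \cite{catenaryperiodic,deltaperiodic,compasympdelta} and $\omega$ is eventually quasilinear \cite{omegaquasi}. O'Neill \cite{oneill} extended all three results to every finitely generated reduced subsemigroup $\Gamma$ of $\NN^d \oplus T$, with $T$ a finite Abelian group. His main results are as follows.
\begin{enumerate}[(i)]
\item
Hilbert functions count the gaps of each size $j$, and $\{\alpha : j \in \Delta(\alpha)\}$ is a finite disjoint union of cones \cite[Theorem~4.9, Corollary~4.10]{oneill}.
\item
The function $\omega$ is eventually quasilinear \cite[Theorem~5.11]{oneill}.
\item
Hilbert functions determine $\mathsf c$, and $\{\alpha : \mathsf c(\alpha) = j\}$ is a finite disjoint union of cones \cite[Theorem~6.4, Corollary~6.5]{oneill}.
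\end{enumerate}
The proofs in \cite{oneill}, the only ones we know of in this generality, build a separate family of modules for each invariant. They then invoke the rationality of multigraded Hilbert series and the structure theory of multivariate quasipolynomials. The argument for $\omega$ also passes through maximum factorization lengths in subsemigroups, Ap\'ery sets, and maxima of infinite families of quasilinear functions.

Our goal is to prove (i)--(iii) in full (Theorems~\ref{t:delta}, \ref{t:omega} and~\ref{t:catenary}) from Dickson's lemma alone. Two observations make this possible. First, $\Delta$ and $\mathsf c$ both record when classes of factorizations merge as larger steps are allowed. If each class is represented by its lexicographically least member, the discarded factorizations form an ascending chain of monomial ideals, and this chain gives (i) and (iii) at once. Second, the minimality condition in the definition of $\omega$ describes the complement of a monomial ideal once the remainder is included among the variables. This exhibits the region under the graph of $\omega$ as a finite disjoint union of cones, from which (ii) follows without comparing any quasilinear functions.

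The model for our approach is the work of Nathanson and Ruzsa \cite{nr}, who used lexicographically least representatives and Dickson's lemma to remove Hilbert polynomials from Khovanskii's theorem on sumsets. The closure properties of unions of cones that we need (Theorem~\ref{t:closure}) are classical in the theory of semilinear sets \cite{es,gs,ito}; see also \cite{miller}. We prove them from scratch, so neither that theory nor Presburger arithmetic, which is applied to delta sets in \cite{bgw}, is assumed. Merging classes in order of step size is the spanning tree description of the catenary degree used in \cite{gow}, and the link between catenary degrees and binomial ideals appears in \cite{gos}.

Section~\ref{s:cones} treats cones, and Section~\ref{s:classes} constructs the chain of monomial ideals. Sections~\ref{s:delta}, \ref{s:omega} and~\ref{s:catenary} take up the delta set, $\omega$-primality and the catenary degree in turn. Each of these three sections also derives the corresponding result for numerical semigroups, with its period.

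\section{Finite unions of cones}\label{s:cones}

This section develops everything we need about cones. The outcome is Theorem~\ref{t:closure}.

\begin{conv}\label{con:names}
Let $\NN = \{0,1,2,\ldots\}$, let $\kk$ be a field, and let $A = \NN^d \oplus T$ with $T$ a finite Abelian group. In this section, $G$ is any finitely generated Abelian group. We order $\NN^n$ coordinatewise and write $\ee_1, \ldots, \ee_n$ for its standard basis. An \emph{up-set} is a possibly empty set $U \subset \NN^n$ with $U + \NN^n \subset U$, that is, the set of exponents of a monomial ideal.
\end{conv}

We use \emph{Dickson's lemma} \cite{dickson} in the following form: every subset of $\NN^n$ has finitely many minimal elements. Applied to the union of an ascending chain of up-sets, it shows that the chain stabilizes.

\begin{defn}\label{d:cone}
A \emph{cone} in $G$ is a set
$$\{\beta + c_1\gamma_1 + \cdots + c_k\gamma_k : c_1, \ldots, c_k \in \NN\}, \qquad k \ge 0,$$
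in which distinct coefficient tuples give distinct points. Equivalently, the \emph{generators} $\gamma_1, \ldots, \gamma_k$ are linearly independent over $\ZZ$. A set is \emph{tiled} if it is a disjoint union of finitely many cones (possibly none). A function is \emph{eventually quasiconstant} if its domain has a tiling on each cone of which it is constant, and \emph{eventually quasilinear} if its domain has a tiling on each cone of which it is an affine function of $c_1, \ldots, c_k$.
\end{defn}

Translates and finite disjoint unions of tiled sets are tiled. A homomorphism that is injective on a tiled set sends each of its cones to a cone, so the image is tiled.

\begin{remark}\label{r:terminology}
If a cone in $\ZZ^d \oplus T$ is contained in $A$, then its generators lie in $A$. Their projections to $\NN^d$ are linearly independent, as one sees by multiplying a relation by $|T|$. Hence an affine function of the coefficients is a polynomial of degree at most $1$ in the $\NN^d$-component. So a numerical function that is eventually quasilinear in our sense, extended by zero to $A$, is a sum of simple quasipolynomials of degree at most $1$ with disjoint supports in the sense of \cite[Definition~2.8]{oneill}.
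\end{remark}

The first lemma is the familiar Stanley decomposition of a quotient of monomial ideals.

\begin{lemma}\label{l:box}
If $U, V \subset \NN^n$ are up-sets, then $V \setminus U$ is tiled by cones whose generators are standard basis vectors.
\end{lemma}

\begin{proof}
Let $m$ bound all coordinates of the minimal elements of $U$ and of $V$. Replacing each coordinate $u_i$ of a point $\uu$ by $\min(u_i,m)$ does not affect membership in $U$ or $V$. So $V \setminus U$ is a union of fibers of this truncation map, and these are the finitely many cones $\vv + \sum_{i \,:\, v_i = m} \NN\ee_i$ with $\vv \in \{0, \ldots, m\}^n$.
\end{proof}

A \emph{congruence} on $\NN^n$ is an equivalence relation preserved by translations. Write $\prec$ for the lexicographic order. The next lemma is the device used in \cite{nr}.

\begin{lemma}\label{l:lex}
For any congruence $\sim$ on $\NN^n$, the set
$$U(\sim) = \{\uu \in \NN^n : \uu \sim \vv \text{ for some } \vv \prec \uu\}$$
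is an up-set, and its complement contains exactly one element of each class.
\end{lemma}

\begin{proof}
Both $\sim$ and $\prec$ are preserved by translations, and $\prec$ is a well-order.
\end{proof}

\begin{lemma}\label{l:monoid}
Let $K$ be a finitely generated submonoid of $G$.
\begin{enumerate}[(a)]
\item
If $J \subset G$ satisfies $J + K \subset J$, then $K \setminus J$ is tiled. In particular, $K$ is tiled.
\item
The complement $G \setminus K$ is tiled.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a homomorphism $g : \NN^n \to G$, let $U$ be the up-set that Lemma~\ref{l:lex} attaches to the congruence $g(\uu) = g(\vv)$. Then $g$ maps $\NN^n \setminus U$ bijectively onto $g(\NN^n)$, so it takes tiled subsets of $\NN^n \setminus U$ to tiled sets.

For (a), choose $g$ with image $K$. Then $g^{-1}(J)$ is an up-set, and $K \setminus J$ is the image of $\NN^n \setminus (U \cup g^{-1}(J))$, which is tiled by Lemma~\ref{l:box}.

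For (b), choose $g$ with image $G$ such that $g(\ee_{k+1}), \ldots, g(\ee_n)$ generate $K$ for some $k$. Let $V$ be the up-set of points whose first $k$ coordinates are not all zero. Every point outside $V$ precedes every point of $V$, so the least preimage of $\gamma \in G$ lies outside $V$ exactly when $\gamma \in K$. Thus $G \setminus K$ is the image of $V \setminus U$, which is tiled by Lemma~\ref{l:box}.
\end{proof}

\begin{thm}\label{t:closure}
Finite intersections, finite unions and differences of tiled subsets of $G$ are tiled. Moreover, $g(V \setminus U)$ is tiled for every homomorphism $g : \NN^n \to G$ and all up-sets $U, V \subset \NN^n$.
\end{thm}

\begin{proof}
We first intersect two cones $C = \beta + f(\NN^p)$ and $C' = \beta' + f'(\NN^q)$, where $f$ and $f'$ are homomorphisms, by the usual argument for Gordan's lemma. Define $h : \NN^{p+q} \to G$ by $h(\uu,\vv) = f(\uu) - f'(\vv)$. If two comparable points lie in one fiber of $h$, then the larger minus the smaller lies in $h^{-1}(0)$. Consequently, the monoid $h^{-1}(0)$ is generated by its minimal nonzero elements, and $h^{-1}(\beta' - \beta)$ is the union of the translates of $h^{-1}(0)$ by the minimal elements of $h^{-1}(\beta' - \beta)$. Both sets of minimal elements are finite. Applying $(\uu,\vv) \mapsto \beta + f(\uu)$ gives
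$$C \cap C' = (\beta_1 + K) \cup \cdots \cup (\beta_m + K)$$
for some $m \ge 0$ and some finitely generated monoid $K$. Deleting from the $i$th translate all earlier ones leaves $\beta_i + (K \setminus J_i)$, where $J_i = \bigcup_{l < i} (\beta_l - \beta_i + K)$. These disjoint pieces are tiled by Lemma~\ref{l:monoid}(a), so $C \cap C'$ is tiled.

By distributivity, finite intersections of tiled sets are tiled. The complement of a tiled set is the intersection of the complements of its cones, so it is tiled by Lemma~\ref{l:monoid}(b). Unions and differences follow from De Morgan's laws. Finally, by Lemma~\ref{l:box}, $g(V \setminus U)$ is a finite union of translates of finitely generated monoids, each of which is tiled by Lemma~\ref{l:monoid}(a).
\end{proof}

\section{The number of classes of factorizations}\label{s:classes}

We now fix notation for factorizations and prove Proposition~\ref{p:classes}, of which the results on the delta set and the catenary degree are two instances.

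\begin{conv}\label{con:semigroups}
From here on, $G = \ZZ^d \oplus T$, and $\Gamma \subset A$ is a reduced semigroup (with identity $0$) whose minimal generators, or \emph{atoms}, are $\alpha_1, \ldots, \alpha_r$. When $\Gamma$ is a \emph{numerical semigroup}, that is, a cofinite submonoid of $A = \NN$, we call the atoms $n_1 < \cdots < n_r$.
\end{conv}

\begin{defn}\label{d:factorization}
Define $\pi : \NN^r \to \Gamma$ by $\pi(\aa) = \sum_i a_i\alpha_i$. The \emph{factorizations} of $\alpha$ are the elements of $\mathsf Z(\alpha) = \pi^{-1}(\alpha)$, and the \emph{length} of $\aa$ is $|\aa| = \sum_i a_i$. Grade $R = \kk[y_1, \ldots, y_r]$ by $\deg(\yy^\aa) = \pi(\aa)$. The \emph{Hilbert function} of an $A$-graded module $M$ is $\mathcal H(M;\alpha) = \dim_\kk M_\alpha$.
\end{defn}

Since $\Gamma$ is reduced, each atom has nonzero $\NN^d$-component. So each $\mathsf Z(\alpha)$ is finite, and finitely generated graded $R$-modules have finite-dimensional graded pieces.

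\begin{defn}\label{d:weight}
A \emph{weight} assigns a number $w(\aa,\bb) \in \NN$ to each pair with $\pi(\aa) = \pi(\bb)$, subject to $w(\aa,\bb) = w(\bb,\aa) = w(\aa + \cc, \bb + \cc)$ for all $\cc \in \NN^r$. Given $w$, let $\sim_j$ be the equivalence relation generated by the pairs of weight at most $j$, and let $\kappa_j(\alpha)$ be the number of $\sim_j$-classes in $\mathsf Z(\alpha)$. For $j \ge 1$, put
$$h_j(\alpha) = \kappa_{j-1}(\alpha) - \kappa_j(\alpha) \qquad \text{and} \qquad S_j = \{\alpha \in \Gamma : h_j(\alpha) > 0\}.$$
\end{defn}

\begin{prop}\label{p:classes}
The following hold for every weight.
\begin{enumerate}[(a)]
\item
Each $h_j$ is the Hilbert function of a quotient of two monomial ideals of $R$.
\item
Each $S_j$ is tiled, and all but finitely many $S_j$ are empty.
\item
The function $\alpha \mapsto \{j : h_j(\alpha) > 0\}$ on $\Gamma$ is eventually quasiconstant.
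\end{enumerate}
\end{prop}

\begin{proof}
The relations $\sim_j$ are congruences that get coarser as $j$ grows, so the up-sets $U_j = U(\sim_j)$ of Lemma~\ref{l:lex} form an ascending chain. That lemma also gives $\kappa_j(\alpha) = |\mathsf Z(\alpha) \setminus U_j|$. Therefore
\begin{equation}\label{eq:count}
h_j(\alpha) = |\mathsf Z(\alpha) \cap (U_j \setminus U_{j-1})| \qquad \text{and} \qquad S_j = \pi(U_j \setminus U_{j-1}).
\end{equation}
The first equality says that $h_j$ is the Hilbert function of $N_j/N_{j-1}$, where $N_j = \<\yy^\aa : \aa \in U_j\>$. The second gives (b), by Theorem~\ref{t:closure} and because the chain stabilizes. The function in (c) thus has finitely many level sets. Each is a Boolean combination of $\Gamma$ and finitely many $S_j$, and so is tiled.
\end{proof}

\begin{cor}\label{c:period}
Let $\Gamma$ be a numerical semigroup. Suppose $p \ge 1$ is divisible by $n_i$ for every $i$ such that $U_0$ contains no multiple of $\ee_i$. Then $n \mapsto \{j : h_j(n) > 0\}$ is eventually periodic with period dividing $p$.
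\end{cor}

\begin{proof}
By Lemma~\ref{l:box} and \eqref{eq:count}, $S_j$ is a finite union of images of cones $\aa + \sum_{i \in I} \NN\ee_i$ that avoid $U_{j-1} \supset U_0$. For $i \in I$, no multiple of $\ee_i$ lies in the up-set $U_0$, so $n_i \mid p$. The image of such a cone is a point if $I = \emptyset$, and otherwise eventually agrees with a residue class modulo $\gcd(n_i : i \in I)$, a divisor of $p$. Since only finitely many $S_j$ are nonempty, the claim follows.
\end{proof}

\section{The delta set}\label{s:delta}

Weighting pairs of factorizations by their difference in length turns Proposition~\ref{p:classes} into statement (i) of the introduction.

\begin{defn}\label{d:delta}
For $\alpha \in \Gamma$, let $\ell_1 < \cdots < \ell_m$ be the lengths of the factorizations of $\alpha$. The \emph{gaps} of $\alpha$ are the $m-1$ numbers $\ell_{i+1} - \ell_i$, and the set of their values is the \emph{delta set} $\Delta(\alpha)$. Put $\Delta(\Gamma) = \bigcup_{\alpha \in \Gamma} \Delta(\alpha)$.
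\end{defn}

\begin{thm}\label{t:delta}
Consider the ascending chain of ideals
$$I_j = \big\<\yy^\aa - \yy^\bb : \pi(\aa) = \pi(\bb),\ \big||\aa| - |\bb|\big| \le j\big\> \subset R, \qquad j \ge 0.$$
For $j \ge 1$, the number of gaps of $\alpha$ equal to $j$ is $\mathcal H(I_j/I_{j-1};\alpha)$, so $I_{j-1} \ne I_j$ exactly when $j \in \Delta(\Gamma)$. Moreover, $\Delta(\Gamma)$ is finite, each set $\{\alpha \in \Gamma : j \in \Delta(\alpha)\}$ is a finite disjoint union of cones, and $\Delta$ is eventually quasiconstant.
\end{thm}

\begin{proof}
Take $w(\aa,\bb) = \big||\aa| - |\bb|\big|$. Two factorizations of $\alpha$ are $\sim_j$-equivalent exactly when no gap larger than $j$ separates their lengths. So $\kappa_j(\alpha) - 1$ counts the gaps larger than $j$, and $h_j(\alpha)$ counts the gaps equal to $j$. In particular, $\Delta(\alpha) = \{j : h_j(\alpha) > 0\}$, and the last sentence of the theorem follows from Proposition~\ref{p:classes}.

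The listed generators of $I_j$ are closed under multiplication by monomials, so they span $I_j$ over $\kk$. Hence $(R/I_j)_\alpha$ has a basis indexed by the $\sim_j$-classes in $\mathsf Z(\alpha)$, and $\mathcal H(I_j/I_{j-1};\alpha) = \kappa_{j-1}(\alpha) - \kappa_j(\alpha) = h_j(\alpha)$.
\end{proof}

A suitable ordering of the coordinates recovers the period found in \cite{compasympdelta}.

\begin{cor}\label{c:delta}
On a numerical semigroup, $\Delta$ is eventually periodic with period dividing $\lcm(n_1,n_r)$.
\end{cor}

\begin{proof}
The coordinates of $\NN^r$ may be listed in any order when defining $\prec$, so let $2, \ldots, r-1$ come first. For $1 < i < r$, the factorizations
$$(n_r - n_i)\ee_1 + (n_i - n_1)\ee_r \ \prec\ (n_r - n_1)\ee_i$$
have the same image under $\pi$ and the same length. Thus $(n_r - n_1)\ee_i \in U_0$, and Corollary~\ref{c:period} applies with $p = \lcm(n_1,n_r)$.
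\end{proof}

\begin{example}\label{e:delta}
Let $\Gamma = \<6,9,20\>$, and compare exponents of $y_2$, $y_1$, $y_3$ in that order. From the generators of the ideals $I_j$ listed in \cite[Example~4.14]{oneill}, one finds that $N_0, \ldots, N_4$ are
$$\<y_2^{14}\> \subset \<y_2^2, y_1^{18}\> \subset \<y_2^2, y_1^{15}\> \subset \<y_2^2, y_1^{12}\> \subset \<y_2^2, y_1^{10}\>.$$
For instance, $U_4 \setminus U_3 = \{10,11\} \times \{0,1\} \times \NN$, so $4 \in \Delta(n)$ exactly when $n \in \{60,66,69,75\} + 20\NN$.
\end{example}

\section{$\omega$-primality}\label{s:omega}

In this section we tile the region under the graph of $\omega$. The boundary of the region gives eventual quasilinearity (Theorem~\ref{t:omega}), and counting its points gives a Hilbert function (Corollary~\ref{c:omegahilbert}).

\begin{defn}\label{d:omega}
For $\alpha \in \Gamma$, consider the nonempty up-set $B(\alpha) = \{\bb \in \NN^r : \pi(\bb) - \alpha \in \Gamma\}$. Define $\omega(\alpha)$ to be the least $m \in \NN$ such that each element of $B(\alpha)$ lies above an element of $B(\alpha)$ of length at most $m$.
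\end{defn}

The finitely many minimal elements of $B(\alpha)$ are called the \emph{bullets} of $\alpha$ \cite{omegamonthly}, and by definition $\omega(\alpha)$ is the largest of their lengths. Since $B(\alpha)$ is an up-set, $\bb$ is a bullet of $\alpha$ exactly when the \emph{remainder} $\beta = \pi(\bb) - \alpha$ satisfies
\begin{equation}\label{eq:bullet}
\beta \in \Gamma \qquad \text{and} \qquad \beta - \alpha_i \notin \Gamma \text{ whenever } b_i > 0.
\end{equation}
This criterion also underlies \cite[Proposition~5.7]{oneill}, and the fact that it survives decreasing $\bb$ with $\beta$ fixed is used in \cite{bop}. We let a factorization of $\beta$ vary along with $\bb$.

\begin{thm}\label{t:omega}
The set $E = \{(\alpha,k) \in \Gamma \times \ZZ : k \le \omega(\alpha)\}$ is tiled, and $\omega$ is eventually quasilinear.
\end{thm}

\begin{proof}
The set
$$U = \{(\bb,\cc,t) \in \NN^r \times \NN^r \times \NN : b_i > 0 \text{ and } \pi(\cc) - \alpha_i \in \Gamma \text{ for some } i\}$$
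is an up-set. Define a homomorphism $g : \NN^{2r+1} \to G \times \ZZ$ by
$$g(\bb,\cc,t) = \big(\pi(\bb) - \pi(\cc),\ |\bb| - t\big).$$
Fix $\alpha \in \Gamma$. By \eqref{eq:bullet}, the triples outside $U$ with $\pi(\bb) - \pi(\cc) = \alpha$ are those in which $\bb$ is a bullet of $\alpha$ and $\cc$ is a factorization of its remainder. Hence
$$E = g(\NN^{2r+1} \setminus U) \cap (\Gamma \times \ZZ).$$
As $\Gamma \times \ZZ$ is a finitely generated monoid, $E$ is tiled by Theorem~\ref{t:closure}. So is $E \setminus (E - (0,1))$, which is the graph of $\omega$.

Projection to $G$ is injective on the graph, so it carries a tiling of the graph to a tiling of $\Gamma$. A cone $(\beta,k_0) + \sum_i \NN(\gamma_i,k_i)$ of the graph projects to a cone on which
$$\omega\Big(\beta + \sum_i c_i\gamma_i\Big) = k_0 + \sum_i c_ik_i.$$
This is the required affine formula.
\end{proof}

\begin{remark}\label{r:omega}
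Our definition gives $\omega(0) = 0$, whereas \cite{oneill} requires $m$ to be positive and so has $\omega(0) = 1$. For that convention, adjoin the point $(0,1)$ to $E$; nothing else changes. Note also that if $\Gamma \ne \{0\}$, then $\omega$ is unbounded, because the $\NN^d$-component of $\pi(\bb)$ dominates that of $\alpha$ for every bullet $\bb$ of $\alpha$. The degree of $\omega$ is then exactly $1$.
\end{remark}

\begin{cor}\label{c:omegahilbert}
The function $\omega$, extended by zero to $A$, is the Hilbert function of a finitely generated module over an $A$-graded polynomial ring.
\end{cor}

\begin{proof}
The set $E \setminus (\Gamma \times \ZZ_{\le 0})$ has exactly $\omega(\alpha)$ points over each $\alpha \in \Gamma$. By Theorem~\ref{t:closure}, it is a disjoint union of finitely many cones $C_s = (\beta_s,k_s) + \sum_i \NN(\gamma_{s,i},k_{s,i})$. Each $\gamma_{s,i}$ lies in $A$ because $C_s$ projects into $A$, and has nonzero $\NN^d$-component because the fibers of this projection are finite. So the polynomial ring $P$ with variables $z_{s,i}$ of degree $\gamma_{s,i}$ has finite-dimensional graded pieces. Let $P_s$ be the module $P/\<z_{s',i} : s' \ne s\>$, with its generator placed in degree $\beta_s$. Its monomials of degree $\alpha$ correspond to the points of $C_s$ over $\alpha$, so $\bigoplus_s P_s$ has Hilbert function $\omega$.
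\end{proof}

\begin{remark}\label{r:problem}
Corollary~\ref{c:omegahilbert} realizes $\omega$ by a single module and without maximum factorization lengths, as requested in \cite[Problem~5.14]{oneill}. The module is not canonical, however, since it depends on a choice of tiling.
\end{remark}

For completeness, we include the case of numerical semigroups, using the shift of bullets introduced in \cite{omegaquasi}.

\begin{cor}\label{c:omega}
On a numerical semigroup, $\omega(n + n_1) = \omega(n) + 1$ for $n \gg 0$. Thus $\omega$ is eventually quasilinear with period $n_1$ and leading coefficient $1/n_1$.
\end{cor}

\begin{proof}
Let $F = \max(\ZZ \setminus \Gamma)$, and let $n \in \Gamma$ be positive. By \eqref{eq:bullet}, each bullet of $n$ has remainder at most $F + n_r$, so a bullet with $b_1 = 0$ has length at most $(n + F + n_r)/(n_1 + 1)$. On the other hand, the least multiple of $\ee_1$ in $B(n)$ is a bullet of length at least $n/n_1$. So for $n \gg 0$, every longest bullet of $n$ or of $n + n_1$ has $b_1 > 0$. By \eqref{eq:bullet}, adding $\ee_1$ to such a bullet of $n$ gives a bullet of $n + n_1$, and subtracting $\ee_1$ from such a bullet of $n + n_1$ gives a bullet of $n$.
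\end{proof}

\section{The catenary degree}\label{s:catenary}

It remains to prove statement (iii), which is Proposition~\ref{p:classes} for a second weight.

\begin{defn}\label{d:catenary}
For $\aa, \bb \in \mathsf Z(\alpha)$, let $\aa \wedge \bb$ be their coordinatewise minimum, and define their \emph{distance} by
$$d(\aa,\bb) = \max(|\aa|,|\bb|) - |\aa \wedge \bb|.$$
An \emph{$N$-chain} is a sequence in $\mathsf Z(\alpha)$ whose consecutive terms are at distance at most $N$. The \emph{catenary degree} $\mathsf c(\alpha)$ is the least $N \in \NN$ for which $N$-chains connect all of $\mathsf Z(\alpha)$. Following \cite{oneill}, call $(\aa,\bb)$ \emph{redundant} if an $N$-chain with $N < d(\aa,\bb)$ joins $\aa$ to $\bb$.
\end{defn}

\begin{thm}\label{t:catenary}
There are finitely generated graded $R$-modules $M_2, M_3, \ldots$, almost all zero, such that $\mathcal H(M_j;\alpha) > 0$ exactly when $\mathsf Z(\alpha)$ contains a non-redundant pair at distance $j$. For $\alpha \in \Gamma$,
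$$\mathsf c(\alpha) = \max\big(\{0\} \cup \{j : \mathcal H(M_j;\alpha) > 0\}\big).$$
Each set $\{\alpha \in \Gamma : \mathsf c(\alpha) = j\}$ is a finite disjoint union of cones, and $\mathsf c$ is eventually quasiconstant.
\end{thm}

\begin{proof}
The distance is a weight, and for this weight $\aa \sim_N \bb$ means that an $N$-chain joins $\aa$ to $\bb$. Let $M_j$ be the module with Hilbert function $h_j$ given by Proposition~\ref{p:classes}(a). We have $h_j(\alpha) > 0$ exactly when some pair in $\mathsf Z(\alpha)$ at distance at most $j$ is not $\sim_{j-1}$-equivalent, and such pairs are precisely the non-redundant pairs at distance $j$. Also $h_1 = 0$, since a pair at distance $1$ would force an atom to vanish or two atoms to coincide.

The sequence $\kappa_0(\alpha) \ge \kappa_1(\alpha) \ge \cdots$ first equals $1$ at the index $\mathsf c(\alpha)$. So $\mathsf c(\alpha)$ is the largest $j$ with $h_j(\alpha) > 0$, or $0$ if there is none. The remaining claims follow from Proposition~\ref{p:classes}(b) and~(c).
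\end{proof}

Taking $p = \lcm(n_1, \ldots, n_r)$ in Corollary~\ref{c:period} gives the theorem of \cite{catenaryperiodic}.

\begin{cor}\label{c:catenary}
On a numerical semigroup, $\mathsf c$ is eventually periodic with period dividing $\lcm(n_1, \ldots, n_r)$.
\end{cor}

\end{document}
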